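# A short proof that Yuster's conjecture holds asymptotically

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $[r,n,1]$-graph has $r$ independent parts of size $n$, with a matching between each pair of parts. Zhang recently proved that such a graph can be partitioned into independent transversals when $n\ge r+Ar^{20/21}$, for an absolute constant $A$ and large $r$. We give a short proof, with a smaller error term, that uses only Birkhoff's theorem and Azuma's inequality. A more careful analysis of the same process reduces the error term to $O(\sqrt{r\log r})$.

## 1. Introduction

An *$[r,n,1]$-graph* has independent parts $V_1,\dots,V_r$ of size $n$, and the edges between any two parts form a (possibly partial) matching. An *independent transversal* is an independent set with exactly one vertex in each part. A *factor* is a partition of the vertex set into $n$ independent transversals. Equivalently, it is a proper colouring with colours $1,\dots,n$ that uses each colour once in each part. Let $f(r)$ be the least $n_0$ such that every $[r,n,1]$-graph with $n\ge n_0$ has a factor. Logarithms are natural.

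### Previous results

Disjoint copies of $K_r$ show that $f(r)\ge r$, and Hall's theorem gives $f(r)\le 2r-2$ for $r\ge2$. Yuster [9] conjectured that $f(r)=2\lceil r/2\rceil$ and proved $f(r)\le 1.78r$ for large $r$. The best bound for which I know a written proof is the following.

**Theorem (Zhang [10]).** *There are $A>0$ and $r_0$ such that every $[r,n,1]$-graph with $r\ge r_0$ and $n\ge\lceil r+Ar^{20/21}\rceil$ has a factor.*

A closing note in [10] reports that AI tools suggested a more involved argument for $f(r)\le r+o(\log^2 r)$, but that argument is not given. Zhang [11] later proved the more general packing conjecture of Loh and Sudakov by a longer semi-random argument. For the present problem, that result gives $f(r)=r+o(r)$.

### What is new

The main contribution is a short proof of the following statement.

**Theorem 1.** *Let $n\ge3$ and $\varepsilon=\varepsilon(n)=16\,(\log n/n)^{1/4}$. If $1\le r\le(1-2\varepsilon)n$, then every $[r,n,1]$-graph has a factor.*

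This implies Zhang's theorem. Indeed, $\varepsilon(n)$ decreases to $0$ for $n\ge3$. If $r$ is large enough that $\varepsilon(r)\le1/4$, and $n\ge(1+4\varepsilon(r))r$, then
$$(1-2\varepsilon(n))\,n\ge(1-2\varepsilon(r))(1+4\varepsilon(r))\,r\ge r .$$
So a factor exists whenever $n\ge r+64\,r^{3/4}(\log r)^{1/4}$, and this error term is $o(r^{20/21})$.

Sections 2 and 3 contain the whole proof. Section 4, which is not needed for Theorem 1, improves the bound further.

**Theorem 2.** $f(r)\le r+O(\sqrt{r\log r})$.

### Comparison and credit

As in [9, 10], we colour one part at a time by a random perfect matching. From [10] we also take the idea of guiding this choice by a fractional perfect matching with small entries.

The proof in [10] controls the densities of exponentially many pairs of sets. It obtains the fractional matching by a max-flow min-cut analysis and rounds it by the Chekuri–Vondrák–Zenklusen theorem. It then repairs the result along short augmenting paths, and bounds the number of exceptional steps for each pair of sets.

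We need none of these steps. We keep a weight for each colour at each vertex, and follow only $O(n^3)$ sums of weights and of products of two weights. *Any* colouring of one part deletes at most two terms from each sum. Hence no concentration is needed within a step, and any random matching with the right marginals will do. The fractional matching is given by an explicit formula.

Three general ideas are borrowed. Rescaling surviving weights to preserve their expectations is familiar from the colouring arguments of Johansson and Kahn (see [7]), and a version appears in [11]. Using degrees and codegrees in place of all densities comes from the theory of quasirandom graphs [5, 8]. Correcting a nearly valid fractional solution by local shifts of weight is common in work on fractional decompositions, for example [2].

### Tools

A square matrix is *doubly stochastic* if it is nonnegative and all its row and column sums equal $1$. Theorem 1 uses two textbook facts.

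* **Birkhoff's theorem [3].** Every doubly stochastic matrix is a convex combination of permutation matrices.
* **Azuma's inequality [1].** If $D_1,\dots,D_r$ are martingale differences with $|D_s|\le c_s$ for constants $c_s$, then for $\lambda>0$,
$$\mathbb P\Big(\Big|\sum_s D_s\Big|\ge\lambda\Big)\le2\exp\Big(-\frac{\lambda^2}{2\sum_s c_s^2}\Big).$$

## 2. Balancing a matrix

Call a nonnegative $n\times n$ matrix *$\varepsilon$-good* if

* every row sum and every column sum is within $\varepsilon n/20$ of $n$, and
* any two distinct rows have inner product at least $n/2$.

**Lemma 3.** *Let $0<\varepsilon\le1$. If $(y_{iv})$ is $\varepsilon$-good, then there is a doubly stochastic matrix $(x_{iv})$ with $x_{iv}\le(1+\varepsilon)\,y_{iv}/n$ for all $i,v$.*

*Proof.* We normalise the columns, and then equalise the row sums by moving weight within columns. Put $\delta=\varepsilon/20$ and
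$$z_{iv}=\frac{y_{iv}}{\sum_j y_{jv}},\qquad a_i=\sum_v z_{iv},\qquad c_{ij}=n\sum_v z_{iv}z_{jv}.$$
Each column of $(z_{iv})$ sums to $1$, so $\sum_i a_i=n$. By goodness,
$$\frac{1-\delta}{1+\delta}\le a_i\le\frac{1+\delta}{1-\delta},\qquad c_{ij}\ge\frac1{2(1+\delta)^2}\quad(i\ne j).$$
Let $b_{ij}=(a_j-a_i)/c_{ij}$ for $i\ne j$, and let $b_{ii}=0$. Then $b_{ij}=-b_{ji}$ and $|b_{ij}|\le8\delta\frac{1+\delta}{1-\delta}\le9\delta$. Define
$$x_{iv}=z_{iv}\Big(1+\sum_j b_{ij}z_{jv}\Big).$$
By antisymmetry, column $v$ sums to $1+\sum_{i,j}b_{ij}z_{iv}z_{jv}=1$. Row $i$ sums to
$$a_i+\frac1n\sum_j b_{ij}c_{ij}=a_i+\frac1n\sum_j(a_j-a_i)=1 .$$
Finally, $|\sum_j b_{ij}z_{jv}|\le9\delta<1$, so
$$0\le x_{iv}\le\frac{1+9\delta}{1-\delta}\cdot\frac{y_{iv}}n\le(1+\varepsilon)\frac{y_{iv}}n.\qquad\square$$

## 3. Proof of Theorem 1

By adding edges, we may assume that the matching between any two parts is perfect. The hypothesis gives $\varepsilon<1/2$. For $0\le s\le r$, put
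$$m_s=n-(1+\varepsilon)s\ \ge\ n-(1+\varepsilon)(1-2\varepsilon)n\ \ge\ \varepsilon n .$$

### The process

Keep a weight $y_{iw}\ge0$ for every colour $i$ and vertex $w$, initially equal to $1$. Let $Y_t$ be the $n\times n$ matrix of weights of the part $V_t$, with rows indexed by colours and columns by vertices. For $s=1,\dots,r$, step $s$ is as follows.

1. If $Y_s$ is not $\varepsilon$-good, halt. All weights then stay unchanged for the remaining steps.
2. Apply Lemma 3 to $Y_s$ to obtain $(x_{iv})$. Using Birkhoff's theorem, colour $V_s$ by a random bijection under which each $v$ receives colour $i$ with probability $x_{iv}$.
3. For each vertex $w$ in a later part and each colour $i$, let $v$ be the neighbour of $w$ in $V_s$. Say that the entry $(i,w)$ is *hit* if $v$ receives colour $i$. This has probability $p_{iw}:=x_{iv}$. Replace $y_{iw}$ by $0$ if the entry is hit, and otherwise by
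$$\hat y_{iw}:=\frac{y_{iw}}{1-p_{iw}}.$$

A zero weight stays zero, and a vertex never receives a colour of weight zero. So the colouring is proper, and **if the process does not halt, it produces a factor.**

After $s$ steps all weights are at most $n/m_s$. This is true for $s=0$. If it is true after $s-1$ steps, then in step $s$ Lemma 3 gives
$$p_{iw}\le\frac{1+\varepsilon}{m_{s-1}}=1-\frac{m_s}{m_{s-1}}<1,\qquad\text{so}\qquad \hat y_{iw}\le\frac n{m_{s-1}}\cdot\frac{m_{s-1}}{m_s}=\frac n{m_s}.\tag{1}$$
In particular, the update is well defined, and we always have
$$p_{iw}\le\frac2{\varepsilon n},\qquad \hat y_{iw}\le\frac1\varepsilon.\tag{2}$$

### The effect of one step

A *statistic* of $Y_t$ is a row sum, a column sum, or $\varepsilon$ times the inner product of two distinct rows. Its initial value is $n$, $n$ or $\varepsilon n$, respectively. Over all parts there are $r\big(2n+\binom n2\big)\le n^3$ statistics.

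Fix a statistic of $Y_t$, and let $Z_s$ be its value after $s$ steps. Write $\mathbb E_s$ for expectation conditional on the first $s-1$ steps. We claim that
$$|Z_s-\mathbb E_sZ_s|\le\frac2\varepsilon\qquad\text{and}\qquad|\mathbb E_sZ_s-Z_{s-1}|\le\frac4{\varepsilon^3n}.\tag{3}$$

We may assume that $s<t$ and that $V_s$ is coloured in step $s$, since otherwise $Z_s=Z_{s-1}$. The colouring of $V_s$ is a bijection, and $V_s$ is perfectly matched to $V_t$. Therefore *exactly one entry is hit in each row and in each column of $Y_t$.*

Let $\hat Z$ be the value of the statistic on the matrix $(\hat y_{iw})$. It is determined by the first $s-1$ steps, and by (2) it is a sum of $n$ terms in $[0,1/\varepsilon]$. We obtain $Z_s$ by deleting the terms that contain a hit entry, and there are at most two such terms. Thus $Z_s\in[\hat Z-2/\varepsilon,\hat Z]$, which proves the first inequality.

The new weight at $(i,w)$ has conditional mean $(1-p_{iw})\hat y_{iw}=y_{iw}$. Hence $\mathbb E_sZ_s=Z_{s-1}$ for row and column sums. For $i\ne j$, the entries $(i,w)$ and $(j,w)$ are never both hit. The product of their new weights therefore has conditional mean
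$$(1-p_{iw}-p_{jw})\,\hat y_{iw}\hat y_{jw}=y_{iw}y_{jw}-p_{iw}p_{jw}\,\hat y_{iw}\hat y_{jw}.\tag{4}$$
By (2), the subtracted term is at most $4/(\varepsilon^4n^2)$. Summing over $w\in V_t$ and multiplying by $\varepsilon$ proves the second inequality in (3).

### Conclusion

Write
$$Z_r-Z_0=\sum_{s=1}^r(Z_s-\mathbb E_sZ_s)+\sum_{s=1}^r(\mathbb E_sZ_s-Z_{s-1}).$$
Recall that $r\le n$ and $\varepsilon^4n=65536\log n$. By (3), the second sum has absolute value at most $4/\varepsilon^3\le\varepsilon n/40$. Applying Azuma's inequality to the first sum gives
$$\mathbb P\Big(|Z_r-Z_0|>\frac{\varepsilon n}{20}\Big)\le2\exp\Big(-\frac{(\varepsilon n/40)^2}{2n(2/\varepsilon)^2}\Big)=2\exp\Big(-\frac{\varepsilon^4n}{12800}\Big)\le2n^{-5}.$$
So with probability at least $1-2n^{-2}>0$, every statistic ends within $\varepsilon n/20$ of its initial value. In that event every $Y_t$ is $\varepsilon$-good at the end. Halting would have frozen a matrix that is not $\varepsilon$-good, so the process did not halt, and it produced a factor. $\square$

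## 4. A smaller error term

To prove Theorem 2, we let $\varepsilon$ vary with the step and use one more standard inequality.

* **Freedman's inequality [6].** If martingale differences satisfy $|D_k|\le b$ and $\sum_k\mathbb E_kD_k^2\le\sigma^2$ almost surely, then for $\lambda>0$,
$$\mathbb P\Big(\Big|\sum_kD_k\Big|\ge\lambda\Big)\le2\exp\Big(-\frac{\lambda^2}{2\sigma^2+2b\lambda}\Big).$$

*Proof of Theorem 2.* Let $n$ be large and put $d=100\sqrt{n\log n}$. We show that a factor exists whenever $r\le n-3d$. The calculation after Theorem 1, with $150\sqrt{\log n/n}$ in place of $\varepsilon(n)$, then gives $f(r)\le\lceil r+600\sqrt{r\log r}\,\rceil$ for large $r$.

Define
$$m_0=n,\qquad\varepsilon_s=100\sqrt{\frac{\log n}{m_s}},\qquad m_{s+1}=m_s-1-\varepsilon_s.$$
Then $m_s\ge d$ for all $s\le r$, by induction. Indeed, if $m_0,\dots,m_{s-1}\ge d$, then $m_{s-j}\ge j$ for $1\le j\le s$. Hence
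$$\sum_{k<s}\varepsilon_k\le100\sqrt{\log n}\,\sum_{j=1}^n j^{-1/2}\le2d,$$
and $m_s\ge n-r-2d\ge d$. In particular, $\varepsilon_s\le1$ for large $n$. Since the $m_k$ decrease by at least $1$ at each step, we also have
$$\sum_{k\le s}m_k^{-2}\le2m_s^{-1},\qquad\sum_{k\le s}m_k^{-3}\le2m_s^{-2}.\tag{5}$$

Run the process of Section 3 with $\varepsilon_{s-1}$ in place of $\varepsilon$ in step $s$. In addition, halt at the start of a step if two distinct rows of some $Y_t$ have inner product greater than $2n$. The induction (1) is unchanged, so in step $k$ we have $p_{iw}\le2/m_k\le1/4$ and $\hat y_{iw}\le n/m_k$. Fix a time $1\le s\le r$.

*Row and column sums.* Such a sum $Z$ is a martingale. Only one term is deleted in step $k$, so the $k$th increment has absolute value at most $n/m_k$. By Azuma's inequality and (5),
$$\mathbb P\Big(|Z_s-n|>\frac{\varepsilon_sn}{20}\Big)\le2\exp\Big(-\frac{\varepsilon_s^2m_s}{1600}\Big)\le2n^{-6}.\tag{6}$$

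*Inner products.* Let $Q$ be the unscaled inner product of two distinct rows of $Y_t$. Consider a step $k$ that updates $Y_t$, and let $\hat Q$ be the value of $Q$ on $(\hat y_{iw})$. The extra halting rule gives $Q_{k-1}\le2n$, so $\hat Q\le(4/3)^2\cdot2n\le4n$. We have $Q_k=\hat Q-L$, where $L$ is the sum of the deleted terms. At most two terms are deleted, and each term is deleted with probability at most $4/m_k$. Hence
$$0\le L\le\frac{2n^2}{m_k^2},\qquad\mathbb E_kL\le\frac{16n}{m_k},\qquad\mathbb E_kL^2\le\frac{32n^3}{m_k^3}.$$
By (5), the differences $Q_k-\mathbb E_kQ_k$ satisfy the hypotheses of Freedman's inequality with $b=2n^2/d^2$ and $\sigma^2=64n^3/d^2$. By (4),
$$|\mathbb E_kQ_k-Q_{k-1}|\le(2/m_k)^2\,\hat Q\le16n/m_k^2,$$
and by (5) these bounds sum to at most $32n/d\le n/4$. Taking $\lambda=n/4$ gives
$$\mathbb P\Big(|Q_s-n|>\frac n2\Big)\le2\exp\Big(-\frac{d^2}{2064\,n}\Big)\le2n^{-4.8}.\tag{7}$$

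There are at most $n^4$ choices of a time $s$ and a row sum, column sum or inner product. So with positive probability none of the events in (6) and (7) occurs. The process then never halts, and it produces a factor. $\square$

In the language of Cambie, Cames van Batenburg, Davies and Kang [4], Theorem 2 says that the correspondence packing number of $K_r$ is at most $r+O(\sqrt{r\log r})$.

## References

[1] K. Azuma, Weighted sums of certain dependent random variables, *Tôhoku Math. J.* 19 (1967), 357–367.

[2] B. Barber, D. Kühn, A. Lo, R. Montgomery and D. Osthus, Fractional clique decompositions of dense graphs and hypergraphs, *J. Combin. Theory Ser. B* 127 (2017), 148–186.

[3] G. Birkhoff, Tres observaciones sobre el álgebra lineal, *Univ. Nac. Tucumán Rev. Ser. A* 5 (1946), 147–151.

[4] S. Cambie, W. Cames van Batenburg, E. Davies and R. J. Kang, Packing list-colorings, *Random Structures Algorithms* 64 (2024), 62–93.

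[5] F. R. K. Chung, R. L. Graham and R. M. Wilson, Quasi-random graphs, *Combinatorica* 9 (1989), 345–362.

[6] D. A. Freedman, On tail probabilities for martingales, *Ann. Probab.* 3 (1975), 100–118.

[7] M. Molloy and B. Reed, *Graph Colouring and the Probabilistic Method*, Springer, 2002.

[8] A. Thomason, Pseudo-random graphs, *Ann. Discrete Math.* 33 (1987), 307–331.

[9] R. Yuster, On factors of independent transversals in $k$-partite graphs, *Electron. J. Combin.* 28(4) (2021), P4.23.

[10] X. Zhang, An asymptotic bound for Yuster's independent transversal factor conjecture, arXiv:2611.26259 (2026).

[11] X. Zhang, An Ore-type degree condition for packing independent transversals, arXiv:2612.00775 (2026).
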